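# Semistar operations of finite type form a spectral space: a direct proof and an explicit ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finocchiaro and Spirito proved that the semistar operations of finite type on an integral domain form a spectral space. We give a short proof from the definitions. Intersecting the operations in a basic open set gives its least element, and taking the union of the operations in an irreducible closed set gives its generic point. No ultrafilters, suprema or compactness theorems are needed. From the same two facts we show that the space is the prime spectrum of an explicit ring of rational functions, so even Hochster's realization theorem can be omitted.

## 1. Introduction

Let $A$ be an integral domain with quotient field $K$. Throughout, $E,E',E_i$ denote nonzero $A$-submodules of $K$, and $F,F_i,G$ denote nonzero **finitely generated** ones.

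A *semistar operation* [10] is a map $E\mapsto E^\sigma$ from the set of nonzero $A$-submodules of $K$ to itself such that:

- **(S1)** $(xE)^\sigma=xE^\sigma$ for all $x\in K\setminus\{0\}$;
- **(S2)** $E\subseteq E'$ implies $E^\sigma\subseteq (E')^\sigma$;
- **(S3)** $E\subseteq E^\sigma$;
- **(S4)** $(E^\sigma)^\sigma=E^\sigma$.

It is *of finite type* if also

- **(FT)** $E^\sigma=\bigcup_{F\subseteq E}F^\sigma$.

Let $X=\mathrm{SStar}_f(A)$ be the set of semistar operations of finite type. Its *Zariski topology* is generated by the sets
$$U_E=\{\sigma\in X: 1\in E^\sigma\}.$$

A space is *spectral* if it is homeomorphic to the prime spectrum of a commutative ring. By Hochster [8], this is equivalent to the following conditions: the space is $T_0$ and quasi-compact, it has a basis of quasi-compact open sets closed under finite intersections, and every irreducible closed set is the closure of a point. Irreducible sets are nonempty by convention.

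**Theorem A** (Finocchiaro–Spirito [5, Theorem 2.13]). *For every integral domain $A$, the space $X$ is spectral.*

### Previous work

The proof in [5] has four ingredients:

1. The infimum of a quasi-compact family of finite type operations is of finite type [5, Proposition 2.7].
2. Intersections of subbasic open sets are quasi-compact [5, Proposition 2.11].
3. A supremum of finite type operations is of finite type and is computed by finite compositions [5, Lemma 2.12], following [1].
4. Finocchiaro's criterion [3, Corollary 3.3] reduces spectrality to finding a limit point for each ultrafilter. That point is built as a supremum of infima.

The same scheme is used for stable operations in [4, Theorem 4.6].

The shortest earlier method I know is that of Finocchiaro and Yazdonov [6, §4], written for module systems on monoids. They define the ultrafilter limit element by element and check the axioms for it. This avoids ingredients 1–3 but still rests on the ultrafilter criterion. Another standard method for such spaces, used for example in [9], is to exhibit a patch-closed subset of a known spectral space. It rests on compactness of the patch topology.

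All these methods obtain a ring only through Hochster's theorem. The simplest proof of that theorem I know is Schröer's [11], which builds on Ershov's [2]. It treats finite spaces by induction using pushouts, and then passes to a limit.

### What is new

Section 2 is a complete proof of Theorem A that checks Hochster's conditions directly. Like the ultrafilter method, it includes a short verification of the semistar axioms. Here, however, the operations to be verified are the least elements and generic points themselves, so no spectrality criterion is needed afterwards. The proof uses no filters, no suprema, no patch topology, and neither Tychonoff's nor Alexander's theorem.

Section 3 removes the one remaining citation, Hochster's theorem. It defines by a single formula a domain $R$ with $\operatorname{Spec}R\cong X$ (Theorem B). This gives a concrete answer to the request for a canonical ring in the introduction of [5]. Together, the two sections prove that $X$ is a prime spectrum without any cited result and without the axiom of choice.

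## 2. Proof of Theorem A

Write $\sigma\le\tau$ if $E^\sigma\subseteq E^\tau$ for all $E$. The largest element of $X$ is the operation $e$ given by $E^e=K$. Three facts are immediate.

- Each $U_E$ is upward closed, hence so is every open set.
- For $x\in K$, the set $\{\sigma: x\in E^\sigma\}$ is open: it is $U_{x^{-1}E}$ if $x\neq0$, and $X$ if $x=0$. These sets distinguish distinct operations, so $X$ is $T_0$.
- By (FT), $U_E=\bigcup_{F\subseteq E}U_F$. So the *basic sets* $U_{F_1}\cap\dots\cap U_{F_n}$, with $n\geq0$, form a basis. This basis contains $X$ and is closed under finite intersections.

**Lemma 1.** *Every basic set has a least element.*

*Proof.* Let $U=U_{F_1}\cap\dots\cap U_{F_n}$. It contains $e$. Put
$$E^\mu=\bigcup_{F\subseteq E}\ \bigcap_{\sigma\in U}F^\sigma .$$
The union is directed, so $E^\mu$ is a submodule. We have $F^\mu=\bigcap_{\sigma\in U}F^\sigma$, and (S1)–(S3) and (FT) are clear.

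For (S4), any finitely generated $G\subseteq E^\mu$ lies in a single $F^\mu$ with $F\subseteq E$. Then $G^\sigma\subseteq F^\sigma$ for all $\sigma\in U$, so $G^\mu\subseteq F^\mu\subseteq E^\mu$.

Thus $\mu\in X$. By construction $\mu\le\sigma$ for all $\sigma\in U$, and $1\in F_i^\mu$ for each $i$, so $\mu\in U$. ∎

**Lemma 2.** *Every irreducible closed set $C\subseteq X$ is the closure of a point, namely of the operation $\gamma$ defined by*
$$E^\gamma=\bigcup_{\sigma\in C}E^\sigma .$$

*Proof.* By irreducibility, finitely many open sets that each meet $C$ have a common point in $C$. Hence:

$(*)$ If $x_i\in E_i^\gamma$ for $i=1,\dots,n$, then a single $\sigma\in C$ satisfies $x_i\in E_i^\sigma$ for all $i$.

In particular $E^\gamma$ is closed under addition, so it is a submodule. Properties (S1)–(S3) and (FT) pass to unions.

For (S4), let $x\in(E^\gamma)^\gamma$. By (FT), $x\in G^\gamma$ for some $G=Ag_1+\dots+Ag_n\subseteq E^\gamma$. By $(*)$, some $\sigma\in C$ satisfies both $x\in G^\sigma$ and $g_1,\dots,g_n\in E^\sigma$. Then $x\in(E^\sigma)^\sigma=E^\sigma\subseteq E^\gamma$. Thus $\gamma\in X$.

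By definition, $U_F$ contains $\gamma$ if and only if it meets $C$. By irreducibility the same holds for basic sets, and hence for all open sets. Since $C$ is closed, $C=\overline{\{\gamma\}}$. ∎

*Proof of Theorem A.* In an open cover of a basic set $U$, any member containing the least element of $U$ contains all of $U$. So the basic sets, including $X$, are quasi-compact. With Lemma 2 and the three facts above, this gives all of Hochster's conditions. ∎

The operation $\mu$ is the usual finite type closure of an infimum, and the least-element argument for quasi-compactness also appears in [5, Proposition 2.11]. The two lemmas follow the familiar pattern of the Scott topology on an algebraic lattice [7], although none of that theory is used.

## 3. An explicit ring

A reader who accepts Hochster's theorem needs nothing further. We now construct the ring directly, using only Lemmas 1 and 2 and the three facts preceding them.

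The idea of attaching indeterminates to open sets and using valuations to control fractions $a^N/b$ is Hochster's [8]. The compatibility condition defining $R$ below is of the kind used for finite spaces by Ershov [2] and Schröer [11]. Here the ring is defined in one step, and its spectrum is computed without iterated extensions, pushouts or limits.

### The construction

Fix any field $k$, for instance $\mathbb Q$. Take one indeterminate $T_F$ for each $F$, and let $L$ be the field of rational functions over $k$ in all the $T_F$. Let $s$ be a further indeterminate. For $\sigma\in X$, define a $k$-embedding $\theta_\sigma:L\to L(s)$ by
$$
\theta_\sigma(T_F)=\begin{cases}T_F&\text{if }1\in F^\sigma,\\ sT_F&\text{if }1\notin F^\sigma.\end{cases}
$$
This substitution is injective on polynomials, since setting $s=1$ undoes it. It therefore extends to $L$.

Let $v_\sigma(f)\in\mathbb Z\cup\{\infty\}$ be the order of $\theta_\sigma(f)$ at $s=0$. When $v_\sigma(f)\ge0$, put
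$$\pi_\sigma f=\theta_\sigma(f)\big|_{s=0}\in L .$$
Thus $\pi_\sigma$ is a homomorphism from the ring $\{f: v_\sigma(f)\ge0\}$ to $L$, with kernel $\{f: v_\sigma(f)\ge1\}$. Note that $\pi_e$ is the identity of $L$. Define
$$
R=\{f\in L:\ \pi_\sigma(\pi_\tau f)=\pi_\sigma f\ \text{ for all }\sigma\le\tau\text{ in }X\},
$$
where both sides are required to be defined. Since the $\pi_\sigma$ are homomorphisms, $R$ is a subring of $L$.

**Theorem B.** *The map $\sigma\mapsto\mathfrak p_\sigma=\{f\in R:\pi_\sigma f=0\}$ is a homeomorphism $X\to\operatorname{Spec}R$.*

For $f\in R$, put
$$W(f)=\{\sigma\in X:\pi_\sigma f\ne0\}.$$
We use three observations.

**(a)** We have $W(fg)=W(f)\cap W(g)$. Also, $W(f)$ is upward closed: if $\sigma\le\tau$ and $\pi_\tau f=0$, then $\pi_\sigma f=\pi_\sigma(\pi_\tau f)=0$.

**(b)** The element $\pi_\sigma T_F$ equals $T_F$ if $\sigma\in U_F$, and $0$ otherwise. Since $U_F$ is upward closed, $T_F\in R$, and $W(T_F)=U_F$. Hence the basic sets are exactly the sets $W(m)$ with $m$ a *monomial*, meaning a possibly empty product of indeterminates $T_F$.

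**(c)** Each $f\in L$ lies in $k(T_F:F\in J)$ for some finite set $J$. Then $\theta_\sigma(f)$ depends only on the subset $J_\sigma=\{F\in J:1\in F^\sigma\}$. So, for fixed $f$, both $v_\sigma(f)$ and $\pi_\sigma f$ take only finitely many values.

**Lemma 3.** *For each $f\in R$ there are monomials $m_1,\dots,m_n$, with $n\ge0$, such that*
$$W(f)=W(m_1)\cup\dots\cup W(m_n)=W(m_1+\dots+m_n).$$
*In particular, $W(f)$ is open.*

*Proof.* Take $J$ as in (c). For $\sigma\in W(f)$, let $m=\prod_{F\in J_\sigma}T_F$, so that $\sigma\in W(m)$. Let $\mu$ be the least element of $W(m)$. From $\mu\in W(m)$ and $\mu\le\sigma$ we get $J_\mu=J_\sigma$. Hence $\pi_\mu f=\pi_\sigma f\neq0$, and (a) gives $W(m)\subseteq W(f)$.

Only finitely many monomials arise in this way. List them without repetition as $m_1,\dots,m_n$; the first equality follows. The second holds because each $\pi_\sigma$ sends each monomial to itself or to $0$, and distinct monomials are linearly independent. ∎

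**Lemma 4.** *If $a,b\in R$ and $W(a)\subseteq W(b)$, then $a^N\in bR$ for some $N\ge1$.*

*Proof.* If $b=0$, then $W(a)=\emptyset$, so $a=\pi_ea=0$. Assume $b\ne0$, that is, $e\in W(b)$.

By (c), there are finitely many elements $\pi_\tau b$, and each has finitely many values under the $v_\sigma$. Choose $N\ge1$ such that
$$N>v_\sigma(\pi_\tau b)\qquad\text{for all }\sigma\in X,\ \tau\in W(b).$$
Put $c_\tau=(\pi_\tau a)^N/\pi_\tau b$ for $\tau\in W(b)$, and $c_\tau=0$ otherwise. We claim that
$$\pi_\sigma c_\tau=c_\sigma\qquad\text{whenever }\sigma\le\tau. \tag{1}$$
Since $W(b)$ is upward closed, there are three cases.

- *Neither $\sigma$ nor $\tau$ lies in $W(b)$.* Both sides are $0$.
- *Both lie in $W(b)$.* Since $a,b\in R$, the map $\pi_\sigma$ sends the numerator and denominator of $c_\tau$ to those of $c_\sigma$. The latter denominator is nonzero, so (1) holds.
- *Only $\tau$ lies in $W(b)$.* Then $\sigma\notin W(a)$, so $\pi_\sigma(\pi_\tau a)=\pi_\sigma a=0$. This means $v_\sigma(\pi_\tau a)\ge1$. Hence $v_\sigma(c_\tau)\ge N-v_\sigma(\pi_\tau b)>0$, and $\pi_\sigma c_\tau=0=c_\sigma$.

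Let $c=c_e=a^N/b$. Taking $\tau=e$ in (1) gives $\pi_\sigma c=c_\sigma$ for every $\sigma$. Now (1) says exactly that $c\in R$. ∎

*Proof of Theorem B.* Each $\mathfrak p_\sigma$ is the kernel of a homomorphism to a field, so it is prime. The preimage of the principal open set $D(f)\subseteq\operatorname{Spec}R$ is $W(f)$. By Lemma 3 and (b), the sets $W(f)$ form a basis of $X$. Since $X$ is $T_0$, the map is a homeomorphism onto its image.

For surjectivity, let $P$ be a prime ideal of $R$, and consider the closed set
$$C=X\setminus\bigcup_{b\in P}W(b).$$
We claim that, for $a\in R$,
$$W(a)\cap C=\emptyset\iff a\in P. \tag{2}$$

The implication from right to left is clear. Conversely, suppose $W(a)$ misses $C$, and take monomials $m_1,\dots,m_n$ for $a$ as in Lemma 3. For each $i$, the least element of $W(m_i)$ lies outside $C$, hence in $W(b)$ for some $b\in P$. Then $W(m_i)\subseteq W(b)$, so $m_i\in P$ by Lemma 4. Thus $m_1+\dots+m_n\in P$. Since $W(a)=W(m_1+\dots+m_n)$, Lemma 4 gives $a\in P$. This proves (2).

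Since $1\notin P$, (2) shows that $C$ is nonempty. If $W(a)$ and $W(a')$ both meet $C$, then $aa'\notin P$, so $W(a)\cap W(a')=W(aa')$ meets $C$. Therefore $C$ is irreducible, and $C=\overline{\{\gamma\}}$ for some $\gamma\in X$ by Lemma 2. Finally,
$$a\in\mathfrak p_\gamma\iff\gamma\notin W(a)\iff W(a)\cap C=\emptyset\iff a\in P .$$
Hence $P=\mathfrak p_\gamma$. ∎

We also recover [5, Corollary 2.14], again with an explicit ring.

**Corollary.** *The subspace $\{\sigma\in X:A^\sigma=A\}$ of (semi)star operations of finite type is homeomorphic to $\operatorname{Spec}(R/I)$, where $I$ is generated by the $T_{x^{-1}A}$ with $x\in K\setminus A$.*

*Proof.* We have $A^\sigma=A$ if and only if $\sigma\notin U_{x^{-1}A}$ for every $x\in K\setminus A$. By (b), this says $I\subseteq\mathfrak p_\sigma$. Apply Theorem B. ∎
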